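\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Qs}{\mathcal{Q}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\ACC}{\mathrm{ACC}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\nand}{\mathrm{nand}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\op}[1]{\mathsf{#1}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{Regular tree languages between $\TC^0$ and $\NC^1$}
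\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every regular word language is in $\TC^0$ or $\NC^1$-complete, and the same holds for expression evaluation over every finite semiring. We show that the situation for regular tree languages, or equivalently for arbitrary finite algebras, is different. For every rational $0<\delta<1$ we construct a finite algebra whose expression evaluation problem is $\TC^0$-equivalent to the evaluation of Boolean formulas of size $2^{(\log n)^\delta}$. Three further results are presented: (i) these problems contain a dense chain strictly between $\TC^0$ and the $\NC^1$-complete problems, unless $\NC^1$ has polynomial-size threshold circuits of depth $(\log n)^\gamma$ for every $\gamma>0$; (ii) it is undecidable whether a regular tree language is in $\TC^0$, and whether it is $\NC^1$-complete, unless $\TC^0=\NC^1$; and (iii) the dichotomy does hold for all finite algebras that omit the semilattice type of tame congruence theory. Results (i) and (ii) answer two questions of G\"oller and Grosshans on visibly pushdown languages.
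\end{abstract}

\maketitle

\section{Introduction}

The expression evaluation problem for a finite algebra $\A$ asks for the value of a term over $\A$ that is given as a string. Finite algebras are the same objects as deterministic bottom-up tree automata, so this is also the membership problem for regular tree languages. Buss \cite{Bus87} placed the problem for the two-element Boolean algebra in $\NC^1$, and the same bound holds for every finite algebra \cite{Loh01} and every visibly pushdown language \cite{Dym88}. Ganardi and Lohrey \cite{GL} obtained the bound from a balancing procedure that works for all algebras and runs in $\TC^0$. Thus the syntactic part of evaluation is easy, and any complexity above $\TC^0$ comes from the algebra. It remains to understand which algebras are responsible for it.

For words the answer is classical. A regular language is $\NC^1$-complete if its syntactic monoid contains a non-solvable group, and otherwise it belongs to $\ACC^0\subseteq\TC^0$ \cite{Bar89,BT88,BCST92}. The alternative ``in $\TC^0$ or $\NC^1$-complete'' was extended to quasigroups by Moore, Th\'erien, Lemieux, Berman and Drisko \cite{MTLBD}. It was announced for finite semirings in \cite{GL} as an application of tree balancing, and proved by Ganardi, Hucke, K\"onig and Lohrey \cite{GHKL}. In each case a decidable algebraic condition tells the two sides apart.

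An algebraic description of the visibly pushdown languages in $\TC^0$ was proposed as a goal by Czarnetzki, Krebs and Lange \cite{CKL}. G\"oller and Grosshans \cite[Section~7]{GG} ask explicitly whether these languages can be recognized effectively, and whether there is a $\TC^0$/$\NC^1$ dichotomy. In this paper we give negative answers to both questions, already for regular tree languages. Both answers need a complexity assumption, since both questions are trivial if $\TC^0=\NC^1$.

\subsection{Main results}

Let $\BF_\delta$ be the evaluation problem for Boolean formulas of size at most $2^{(\log n)^\delta}$, padded to length $n$. Then $\BF_0$ is trivial and $\BF_1$ is $\NC^1$-complete. Our main result (Theorem~\ref{thm:main}) is unconditional:
\begin{quote}
\emph{For every rational $0<\delta<1$ there is a finite algebra $\A_\delta$ whose expression evaluation problem is equivalent to $\BF_\delta$ under $\TC^0$-reductions.}
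\end{quote}
Intermediate problems are usually obtained by padding or by diagonalization \cite{Lad75}, and a finite automaton can check neither. Our automata do not try to check that the input is padded. They check that several descriptions of the same bit agree. One description is a Boolean formula, and there are as many other descriptions as this formula has nodes. If the formula is small, it is cheap to evaluate. If it is large, one of the other descriptions is a tiny fraction of the input, and we continue with that one. Balancing the two cases gives $\delta=1/2$. Iterating the construction along the Calkin--Wilf tree \cite{CW00} gives all rationals.

We complete the picture with three further results:
\begin{itemize}
\item If every finite algebra has an evaluation problem that is in $\TC^0$ or $\NC^1$-complete, then $\NC^1$ has polynomial-size threshold circuits of depth $(\log n)^\gamma$ for every $\gamma>0$. Without this collapse, regular tree languages realize a dense chain of intermediate degrees (Corollary~\ref{cor:dense}). The best depth bound that we are aware of is $O(\log n/\log\log n)$ \cite{CSV84}.
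\item From an instance of Post's correspondence problem one can compute a finite algebra whose evaluation problem is $\NC^1$-complete if the instance has a solution, and in $\TC^0$ otherwise (Theorem~\ref{thm:pcp}). Hence no decidable criterion in the style of \cite{Bar89,GHKL} exists, unless $\TC^0=\NC^1$.
\item The dichotomy holds, with a decidable criterion, for finite algebras without a prime quotient of type $\mathbf 5$ (Theorem~\ref{thm:types}). This covers all finite algebras in congruence modular varieties. It extends the argument of \cite{MTLBD}, and shows that the semilattice type is necessary for the two phenomena above.
\end{itemize}
Let us finally mention two related lines of work. The ``intermediate'' languages of \cite{GG} concern the boundary of $\AC^0$, and all of them lie in $\TC^0$. Kawa{\l}ek and Krzaczkowski \cite{KK26} use tame congruence theory to study the power of circuits, rather than expressions, over finite algebras.

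\section{Preliminaries}

\subsection{Terms over algebras}

All algebras are finite and have finitely many operations. Terms have no variables unless stated otherwise, and they are written as strings with parentheses. We use a unary root symbol $\op{eq}_a$ for each element $a$ and define
\[
\Eval(\A)=\{\op{eq}_a(t) : t \text{ is a term over $\A$ with value } a\}.
\]
This is a regular tree language. As a set of strings it is a visibly pushdown language \cite{AM04}, and automata for it can be computed from $\A$. It belongs to $\NC^1$ \cite{Loh01,GL}. Following \cite{GL}, we write $\A[x]$ for the monoid of functions defined by terms with exactly one occurrence of a variable $x$.

\subsection{Circuit complexity}

Circuit classes are DLOGTIME-uniform unless stated otherwise, and logarithms are binary. We write $L\le L'$ if $L$ is decided by uniform polynomial-size constant-depth threshold circuits with oracle gates for $L'$. We write $L\equiv L'$ if $L\le L'\le L$. Completeness refers to $\le$. We use the description of $\TC^0$ by first-order logic with counting and BIT \cite{BIS90}, and the following facts.
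\begin{enumerate}
\item[(T1)] One can convert in $\TC^0$ between a term and its labelled ordered tree equipped with the ancestor relation \cite{EJT12}; see \cite[Section~3]{GL}.
\item[(T2)] Iterated addition, iterated multiplication and division of binary integers are in $\TC^0$ \cite{HAB02}.
\item[(T3)] Let $\delta<1$. A predicate on strings of length $O(\log n)$ that is decidable simultaneously in time $(\log n)^{O(1)}$ and space $O((\log n)^\delta)$ has uniform $\AC^0$-circuits of size $n^{O(1)}$. This is Nepomnja\v{s}\v{c}i\u{\i}'s theorem \cite{Nep70} combined with \cite{BIS90}.
\end{enumerate}

\subsection{Boolean formulas}

A \emph{formula} $\varphi$ is built from binary $\nand$-gates, and $|\varphi|$ is its number of leaves. For rational $0\le\delta\le1$, the language $\BF_\delta$ consists of all pairs $(\varphi,1^n)$ with $n\ge2$ such that $\varphi$ is a true variable-free formula and $\lceil\log|\varphi|\rceil\le\lfloor\log n\rfloor^\delta$. For $\delta>0$, a formula with $\log|\varphi|=O((\log n)^\delta)$ can be evaluated by one query of length $n^{O(1)}$ to $\BF_\delta$.

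The \emph{complete formula of order $d$} has variables $z_w$ for $w\in\{0,1\}^d$ and gates $g_w$ for $w\in\{0,1\}^{\le d}$, where
\[
g_w=z_w \quad(|w|=d),\qquad g_w=\nand(g_{w0},g_{w1})\quad(|w|<d).
\]
For even $d$, the gate $g_\varepsilon$ computes the complete alternating OR/AND-tree. Formula evaluation is in alternating logarithmic time \cite{Bus87}. Making the machine strictly alternating, with all computation paths of equal length, gives the following.
\begin{enumerate}
\item[(T4)] From a variable-free formula $\varphi$ one can compute in $\TC^0$ an even number $d\ge2$ with $d=O(1+\log|\varphi|)$, and values for the $z_w$, such that $g_\varepsilon$ is the value of $\varphi$.
\end{enumerate}

\subsection{Partial algebras}

We describe our algebras as many-sorted partial algebras. A term is \emph{valid} if it is well-sorted and every operation is applied to a tuple in its domain. The \emph{completion} of a partial algebra is an ordinary one-sorted algebra. Its domain is the disjoint union of the sorts and a new element $\bot$. An operation returns $\bot$ on every tuple on which it was not defined. So a term has value $\bot$ if and only if it is not valid.

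\begin{lemma}\label{lem:check}
Let $\A$ be the completion of a partial algebra. Suppose that a $\TC^0$-computation with oracle $L$ labels the nodes of a given well-sorted term by elements of $\A$, and that on valid terms every node is labelled by its value. Then $\Eval(\A)\le L$.
\end{lemma}

\begin{proof}
Check that the term is well-sorted and compute the labels. Then check at every node that its operation is defined on the labels of the children and returns the label of the node. If all checks succeed, then by induction the term is valid and the root label is its value. If the term is valid, all checks succeed. So if a check fails, the value is $\bot$.
\end{proof}

\section{Algebras of intermediate complexity}\label{sec:main}

We first isolate three properties of a partial algebra. Two of them bound the complexity of evaluation from above and the third bounds it from below. We then give one construction that preserves these properties and changes the exponent.

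\subsection{Systems}

\begin{definition}
A \emph{system} is a many-sorted partial algebra without constants in which every sort $s$ is a copy of $\{0,1\}^{\kappa(s)}$ for some $\kappa(s)\ge1$. Some sorts with $\kappa(s)=1$ are called \emph{principal}. Among them are two different sorts, the \emph{input sort} and the \emph{output sort}. We require:
\begin{enumerate}
\item[(S1)] No operation has the input sort as its result sort.
\item[(S2)] If the result sort of an operation is not principal, then the result, when defined, is determined by the arguments of principal sort.
\end{enumerate}
\end{definition}

For a system $\Ss$, an \emph{$\Ss$-term} is a well-sorted term whose leaves are placeholders of the input sort. An assignment of bits to the leaves is \emph{valid} if it yields a valid term. The algebra $\widehat\Ss$ is obtained by adding the constants $0,1$ of the input sort and taking the completion.

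Let $t$ be an $\Ss$-term of principal sort. Let $K$ be a non-empty set of leaves such that every node has at most two children whose subtrees meet $K$. A node with exactly two such children is a \emph{fork}. The forks and the leaves in $K$ form a binary tree. Reading every fork as a $\nand$-gate, we obtain a formula $t|K$. We call $K$ a \emph{pruning} of $t$ if $t$ and $t|K$ have the same value under every valid assignment.

Given positive integer weights on the leaves of $t$, let $\omega(v)$ be the total weight of all leaves in the subtree of $v$, whether or not they belong to $K$. For a fixed pruning and a real number $\theta>0$ put
\[
N(v,\theta)=1+|\{u : u\text{ is a fork in the subtree of $v$ and }\omega(u)>\theta\}|.
\]
Here the subtree of $v$ includes $v$.

A \emph{simulation of order $d$} is an $\Ss$-term of the output sort in which each node of sort $s$ is annotated by $\kappa(s)$ words from $\{0,1\}^{\le d}$. The root is annotated by $\varepsilon$, and each leaf by a word of length $d$. For any values of the variables $z_w$, give each leaf with annotation $w$ the value $z_w$. We require that this assignment is valid, and that a node with annotation $(w_1,\dots,w_\kappa)$ has the value $(g_{w_1},\dots,g_{w_\kappa})$.

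A family $(t_d)_{d\ge0}$ of simulations is \emph{succinct} if the nodes of $t_d$ can be given names of length $O(d+1)$ with the following property. From $1^d$ one can compute the name of the root. From $1^d$ and the name of a node one can compute its symbol, its annotation and the names of its children. Both computations use polynomial time and linear space. Different nodes may share a name.

\begin{definition}
Let $0\le\delta\le1$ be rational. We consider the following properties of a system, in which $c$ is a constant.
\begin{enumerate}
\item[$(\mathrm P_\delta)$] Given a term of principal sort with $n\ge2$ nodes, one can compute in $\TC^0$ a pruning with at most $2^{c(\log n)^\delta}$ leaves.
\item[$(\mathrm W_\delta)$] Given a term of principal sort, weights in binary and an integer $\lambda\ge1$ in unary, one can compute in $\TC^0$ a pruning such that $N(v,2^{-\lambda}\omega(v))\le2^{c\lambda^\delta}$ for all nodes $v$.
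\item[$(\mathrm H_\delta)$] For $\delta>0$: there is a succinct family of simulations $t_d$ of order $d$ and height $O(1+d^{1/\delta})$. For $\delta=0$: there are simulations of orders $0$ and $1$.
\end{enumerate}
\end{definition}

Property $(\mathrm W_\delta)$ implies $(\mathrm P_\delta)$. Indeed, take unit weights and $\lambda=\lceil\log n\rceil$. Then every fork is counted at the root, so the value of $N$ there is $|K|$.

\begin{example}\label{ex:base}
The following two systems have only an input sort $I$ and an output sort $O$, and both contain the identity map $I\to O$. The system $\F$ has in addition $\nand\colon O\times O\to O$. It satisfies $(\mathrm P_1)$ and $(\mathrm H_1)$. The system $\G$ has in addition $\nand\colon I\times I\to O$. Its terms have at most two leaves, and it satisfies $(\mathrm W_0)$ and $(\mathrm H_0)$. In both cases the pruning consists of all leaves.
\end{example}

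\begin{proposition}\label{prop:equiv}
If $0<\delta<1$ and $\Ss$ satisfies $(\mathrm P_\delta)$ and $(\mathrm H_\delta)$, then $\Eval(\widehat\Ss)\equiv\BF_\delta$.
\end{proposition}

\begin{proof}
Consider a well-sorted term with $n$ nodes. Label the leaves by their constants. For all inner nodes of principal sort in parallel, compute a pruning of the subterm. Write down the resulting formula using (T1), and evaluate it with the oracle $\BF_\delta$. Label the remaining nodes according to (S2), using the labels of their principal children. If no defined tuple matches these labels, choose an arbitrary label. On a valid term all labels are correct. Lemma~\ref{lem:check} gives $\Eval(\widehat\Ss)\le\BF_\delta$.

Conversely, let $(\varphi,1^n)$ be given and let $\ell=\lfloor\log n\rfloor$. We check the size condition and apply (T4), which gives $d=O(\ell^\delta)$ and values $z_w$. The simulation $t_d$ has height $O(\ell)$. Hence its nodes are addressed by strings of length $O(\ell)$, and the ancestor relation is the prefix relation. We can follow an address while storing only the current name and a position in the address. This takes time $\ell^{O(1)}$ and space $O(\ell^\delta)$. By (T3), we can find in $\AC^0$ which addresses exist, together with their symbols and annotations. We replace each leaf with annotation $w$ by the constant $z_w$ and apply (T1). The resulting term has the same value as $\varphi$.
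\end{proof}

\subsection{Combining two systems}

Let $\Ps$ and $\Qs$ be systems with disjoint sorts and symbols. Let $I_\Ps,O_\Ps$ be the input and output sorts of $\Ps$. Let $X,Y$ be the input and output sorts of $\Qs$.

\begin{definition}
The system $\C(\Ps,\Qs)$ has the following sorts: a new input sort $I$, all sorts of $\Qs$, and a sort $s'=\{0,1\}^{\kappa(s)}\times\{0,1\}$ for every sort $s$ of $\Ps$. Its output sort is $X$. Its principal sorts are $I$ and the principal sorts of $\Qs$. Its operations are those of $\Qs$ and the following:
\begin{itemize}
\item the identity map $\op{in}\colon I\to X$;
\item the map $\op{pair}\colon I\times Y\to I_\Ps'$ with $\op{pair}(a,b)=(a,b)$;
\item for each operation $f\colon s_1\times\dots\times s_r\to s$ of $\Ps$, the operation
\[
f'\colon s_1'\times\dots\times s_r'\times Y^{\kappa(s)}\times Y\to s',\qquad
f'\bigl((a_1,b_1),\dots,(a_r,b_r),a,b\bigr)=(a,b),
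\]
which is defined if and only if $f(a_1,\dots,a_r)=a$ and $b_1=\dots=b_r=b$;
\item the map $\op{out}\colon O_\Ps'\to X$ with $\op{out}((b,b))=b$, which is undefined on pairs with different components.
\end{itemize}
\end{definition}

Conditions (S1) and (S2) hold. The arguments $a\in Y^{\kappa(s)}$ of $f'$ are present only to ensure (S2). They allow us to check a large $\Ps$-term without having to evaluate it.

Let $x$ be a node labelled by $\op{out}$. Its \emph{certificate} is the maximal connected set of nodes of the new primed sorts that contains the child of $x$. Delete the children of sort $Y$ of the certificate nodes, remove the primes, and replace each $\op{pair}$-node by its leaf of sort $I$. This gives a $\Ps$-term $p_x$, which has as many nodes as the certificate. The last child of each certificate node is called a \emph{copy} of $x$. The copies are roots of pairwise disjoint subterms. The definitions give:
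\begin{equation}\label{eq:agree}
\parbox{0.85\textwidth}{Under a valid assignment, $p_x$ is valid, and the node $x$, the term $p_x$ and all copies of $x$ have the same value.}
\end{equation}

A \emph{top node} is a node whose sort is a sort of $\Qs$ other than $X$, and which is either the root or a child of a certificate node. Cutting the subterm of a top node $y$ at its topmost nodes of sort $X$ gives a $\Qs$-term $q_y$.

For the next two lemmas fix rationals $0\le\beta<\alpha\le1$, and put
\begin{equation}\label{eq:delta}
\delta=\frac{\alpha}{1+\alpha-\beta}.
\end{equation}

\begin{lemma}\label{lem:upper}
If $\Ps$ satisfies $(\mathrm P_\alpha)$ and $\Qs$ satisfies $(\mathrm W_\beta)$, then $\C(\Ps,\Qs)$ satisfies $(\mathrm W_\delta)$.
\end{lemma}

\begin{proof}
Let $c$ be a constant that works for both hypotheses. Let a term of principal sort, weights and $\lambda$ be given. The case of a single leaf is trivial. Put
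\[
m=\lceil\lambda^{1/(1+\alpha-\beta)}\rceil\le\lambda,\qquad A=2^{cm^\alpha},\qquad B=2^{cm^\beta}.
\]
Call a certificate \emph{short} if it has at most $2^m$ nodes, and \emph{long} otherwise. Nodes of sort $X$ and top nodes are \emph{control nodes}. The root is one of them. Each control node selects some of its descendants:
\begin{itemize}
\item An $\op{in}$-node selects its child.
\item An $\op{out}$-node $x$ with a short certificate selects the leaves in the pruning of $p_x$ given by $(\mathrm P_\alpha)$. There are at most $A$ of them.
\item An $\op{out}$-node $x$ with a long certificate selects its leftmost copy $y$ of minimal weight. There are more than $2^m$ disjoint copies, so $\omega(y)<2^{-m}\omega(x)$.
\item A top node $y$ selects the $X$-nodes in the pruning of $q_y$ given by $(\mathrm W_\beta)$. Here we use the parameter $m$ and give each leaf $x$ of $q_y$ the weight $\omega(x)$.
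\end{itemize}
Let $K$ be the set of leaves reached from the root by repeated selection. By \eqref{eq:agree} and induction on the term, $K$ is a pruning. Its forks are the forks of the local prunings at the control nodes that are reached. In particular, long certificates contain no forks.

All selections can be computed in parallel in $\TC^0$. A leaf belongs to $K$ if and only if every control node above it selects the next control node, or the leaf itself, on the path to that leaf. This is a first-order condition on the ancestor relation. So $K$ is computable in $\TC^0$.

We claim that for all nodes $v$, all $\theta>0$ and all integers $j\ge0$,
\begin{equation}\label{eq:claim}
\omega(v)\le2^{jm}\theta\quad\Longrightarrow\quad N(v,\theta)\le AB^j.
\end{equation}
For $j=0$ we have $N(v,\theta)=1$. Let $j\ge1$. If the subtree of $v$ has no fork, there is nothing to prove. Otherwise it has a unique topmost fork, and we may assume that this is $v$. If $v$ lies in a short certificate, at most $A$ leaves of $K$ are below it, so $N(v,\theta)\le A$.

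In the remaining case $v$ is an inner node of some $q_y$. Let $D$ be the set of forks $u$ of $q_y$ in the subtree of $v$ with $\omega(u)>2^{-m}\omega(v)$. Then $D$ is a connected top part of the subformula at $v$, and $|D|+1\le B$ by $(\mathrm W_\beta)$. Removing $D$ leaves $|D|+1$ subformulas. If their roots are $u_0,\dots,u_{|D|}$, then
\[
N(v,\theta)\le1+|D|+\sum_i\bigl(N(u_i,\theta)-1\bigr)=\sum_iN(u_i,\theta).
\]
If $u_i$ is a leaf or lies in a short certificate, then $N(u_i,\theta)\le A$. If $u_i$ is a fork of $q_y$, then $\omega(u_i)\le2^{-m}\omega(v)$, because $u_i\notin D$. Otherwise $u_i$ lies in the subtree of a copy that is selected by an $\op{out}$-node below $v$, and the same inequality holds. In the last two cases the induction hypothesis gives $N(u_i,\theta)\le AB^{j-1}$. This proves \eqref{eq:claim}.

Now take $\theta=2^{-\lambda}\omega(v)$ and $j=\lceil\lambda/m\rceil\le2\lambda/m$. We have $m^\alpha\le2\lambda^\delta$ and $\lambda m^{\beta-1}\le\lambda^\delta$. Hence
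\[
\log N(v,\theta)\le cm^\alpha+2c\lambda m^{\beta-1}\le4c\lambda^\delta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lower}
If $\Ps$ satisfies $(\mathrm H_\alpha)$ and $\Qs$ satisfies $(\mathrm H_\beta)$, then $\C(\Ps,\Qs)$ satisfies $(\mathrm H_\delta)$.
\end{lemma}

\begin{proof}
For order $0$ take $\op{in}(z_\varepsilon)$. Let $d\ge1$ and $e=\lceil d^{\beta/\alpha}\rceil$, so that $1\le e\le d$. For $w\in\{0,1\}^{\le d}$ we define terms $X_w$ and $Y_w$ of sorts $X$ and $Y$. Both have the root annotation $w$.
\begin{itemize}
\item If $|w|=d$, then $X_w=\op{in}(z_w)$.
\item To obtain $Y_w$, take the $\Qs$-simulation of order $\min(e,d-|w|)$. Put $w$ in front of all its annotations, and replace each leaf with the new annotation $wu$ by $X_{wu}$.
\item To obtain $X_w$ for $|w|<d$, take the $\Ps$-simulation of order $d-|w|$. Replace a leaf with annotation $u$ by $\op{pair}(z_{wu},Y_w)$, annotated by $(wu,w)$. Replace an $f$-node with annotation $(u_1,\dots,u_\kappa)$ by an $f'$-node with the additional children $Y_{wu_1},\dots,Y_{wu_\kappa},Y_w$, annotated by $(wu_1,\dots,wu_\kappa,w)$. Put $\op{out}$ on top.
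\end{itemize}
The definition proceeds by decreasing $|w|$. For $|w|=d$ we define $X_w$ before $Y_w$, and for $|w|<d$ after it. By induction, the terms are valid for all values of the variables, and every node has the value prescribed by its annotation. So $X_\varepsilon$ is a simulation of order $d$.

On a path that starts at the root of $X_w$ with $|w|<d$, the next node of sort $X$, if there is one, is the root of some $X_{w'}$ with $|w'|\ge\min(d,|w|+e)$. Hence a path contains at most $\lceil d/e\rceil$ nodes labelled by $\op{out}$. After each of them it traverses one $\Ps$-simulation and at most one $\Qs$-simulation before it reaches the next $X$-node or a leaf. The former has height $O(d^{1/\alpha})$. The latter has height $O(e^{1/\beta})=O(d^{1/\alpha})$ if $\beta>0$. If $\beta=0$, then $e=1$ and it has constant height. The total height is therefore
\[
O\bigl(d^{1-\beta/\alpha}\cdot d^{1/\alpha}\bigr)=O(d^{1/\delta}).
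\]
The name of a node consists of a tag for the kind of node, a word $w$ and, where applicable, the name of the corresponding node in the $\Ps$- or $\Qs$-simulation. It has length $O(d)$. The rules above, together with succinctness for $\Ps$ and $\Qs$, give the required algorithms.
\end{proof}

\subsection{All rational exponents}

\begin{theorem}[intermediate algebras]\label{thm:main}
For every rational $0<\delta<1$ one can compute a finite algebra $\A_\delta$ with $\Eval(\A_\delta)\equiv\BF_\delta$.
\end{theorem}

\begin{proof}
We construct a system $\Ss_\delta$ that satisfies $(\mathrm W_\delta)$ and $(\mathrm H_\delta)$, by induction on the denominator of $\delta=a/b$. With $\F$ and $\G$ from Example~\ref{ex:base}, put
\[
\Ss_\delta=\begin{cases}
\C(\F,\G)&\text{if }\delta=1/2,\\
\C(\Ss_{a/(b-a)},\G)&\text{if }\delta<1/2,\\
\C(\F,\Ss_{(2a-b)/a})&\text{if }\delta>1/2.
\end{cases}
\]
The fractions on the right lie in $(0,1)$ and have smaller denominators. The pairs $(\alpha,\beta)$ in the three cases are $(1,0)$, $(a/(b-a),0)$ and $(1,(2a-b)/a)$. Each of them gives $a/b$ in \eqref{eq:delta}. So Lemmas~\ref{lem:upper} and~\ref{lem:lower} apply. By Proposition~\ref{prop:equiv} we can take $\A_\delta=\widehat{\Ss_\delta}$.
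\end{proof}

\section{Undecidability}

An instance $\Pi$ of Post's correspondence problem is a finite family of pairs $(u_\sigma,v_\sigma)$ of non-empty words over $\{1,2\}$. A solution is a non-empty sequence $\sigma_1\cdots\sigma_T$ with $u_{\sigma_1}\cdots u_{\sigma_T}=v_{\sigma_1}\cdots v_{\sigma_T}$. Solvability is undecidable \cite{Post46}. As in Paterson's work on matrix products \cite{Pat70}, we encode words by numbers. Let $\nu(u)$ be the value of $u$ in base $3$, with $\nu(\varepsilon)=0$. Then $\nu$ is injective on $\{1,2\}^*$, and $\nu(Uu)=3^{|u|}\nu(U)+\nu(u)$.

Let $R=2\cdot3^L$, where $L$ is the maximal length of a word in $\Pi$. Write $[x]=1$ if $x>0$, and $[x]=0$ otherwise. We define $\B_\Pi$ as the completion of the following partial algebra. Its sorts are $Z=\{-R,\dots,R\}$ and $W=\{0,1\}^3$. Its operations are:
\begin{itemize}
\item all elements of $Z$ as constants, and $x+y$ and $x-y$, defined when the result lies in $Z$;
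\item for each $\sigma$ the operation $\op{step}_\sigma\colon W\times Z^4\to W$ with
\[
\op{step}_\sigma((p,q,w),x,y,c,d)=([x],[y],w),
\]
which is defined if and only if
\begin{equation}\label{eq:step}
[x]=3^{|u_\sigma|}p+\nu(u_\sigma)w+c\quad\text{and}\quad[y]=3^{|v_\sigma|}q+\nu(v_\sigma)w+d;
\end{equation}
\item for each $\sigma$ the operation $\op{start}_\sigma\colon Z^5\to W$ with
\[
\op{start}_\sigma(z,x,y,c,d)=\op{step}_\sigma((0,0,[z]),x,y,c,d);
\]
\item the operation $\op{close}\colon W\times Z\to Z$ with $\op{close}((p,q,w),c)=w$, which is defined if and only if $p-q=c$.
\end{itemize}
A $\op{close}$-node sits on top of a chain of $\op{step}$-nodes that begins with a $\op{start}$-node. It returns the non-linear function $[z]$ of the first argument of that $\op{start}$-node. The side conditions make this value a linear function of the other arguments, unless the chain spells a solution of $\Pi$.

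\subsection{Instances without a solution}

\begin{lemma}\label{lem:no}
If $\Pi$ has no solution, then $\Eval(\B_\Pi)\in\TC^0$.
\end{lemma}

\begin{proof}
Consider a $\op{close}$-node in a valid term. Let its value be $w$ and its last argument be $c$. Let $\sigma_1,\dots,\sigma_T$ be the indices on its chain, read from the bottom, and let $c_i,d_i$ be the last two arguments of the $i$-th node of the chain. Put $U=u_{\sigma_1}\cdots u_{\sigma_T}$ and $a_i=|u_{\sigma_{i+1}}\cdots u_{\sigma_T}|$. Define $V$ and $b_i$ in the same way from the words $v_\sigma$. Unfolding \eqref{eq:step}, we see that the top node of the chain has the value $(p,q,w)$ with
\[
p=\nu(U)w+\sum_i3^{a_i}c_i,\qquad q=\nu(V)w+\sum_i3^{b_i}d_i.
\]
Since $p-q=c$, we get
\[
\bigl(\nu(U)-\nu(V)\bigr)\,w=c-\sum_i3^{a_i}c_i+\sum_i3^{b_i}d_i.
\]
The factor on the left is not zero, because $U\ne V$.

Thus the value of every inner node of sort $Z$ is a rational linear combination of the values of its nearest descendants of sort $Z$. The coefficients depend only on the symbols of the term. They have polynomially many bits and are computable in $\TC^0$ by (T1) and (T2). The value of a $Z$-node is then a sum over the leaves below it. Each summand is the constant at the leaf times the product of the coefficients on the path to that leaf. The product of the denominators of all $\op{close}$-nodes is a common denominator, so (T2) computes this sum in $\TC^0$.

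We use the sum as the label of the node if it lies in $Z$, and use $0$ otherwise. We label a $W$-node by $([x],[y],[z])$. Here $x,y$ are the labels of its corresponding children, and $z$ is the label of the first child of the $\op{start}$-node of its chain. Lemma~\ref{lem:check} completes the proof.
\end{proof}

\subsection{Instances with a solution}

For $r\ge1$ let $\mathcal J_r$ be the set of functions $f\colon\{0,1\}^r\to Z$ that have a \emph{gadget}. This is a term whose leaves are labelled by functions $\{0,1\}^r\to\{0,1\}$, each of which ignores at least one variable. For every $a\in\{0,1\}^r$, evaluating the labels at $a$ must give a valid term with value $f(a)$.

We write $|a|$ for the number of ones in $a$, write $\chi_a$ for the indicator function of $a$, and put
\[
\Delta(f)=\sum_{a\in\{0,1\}^r}(-1)^{|a|}f(a).
\]
This is, up to normalization, the top Fourier coefficient. It vanishes on all leaf labels. Integer linear relations play a similar role for Boolean constraints in \cite{CJP20}.

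\begin{lemma}\label{lem:zero}
Every $f\colon\{0,1\}^r\to Z$ with $\Delta(f)=0$ belongs to $\mathcal J_r$.
\end{lemma}

\begin{proof}
We use induction on $\sum_a|f(a)|$. The zero function is a leaf label. If $f\ne0$, choose $a,b$ with $(-1)^{|a|}f(a)>0>(-1)^{|b|}f(b)$. Choose a simple path $a=a_0,\dots,a_k=b$ in the cube, and put
\[
h_i=(-1)^{|a|}\chi_a-(-1)^{|a_i|}\chi_{a_i}.
\]
Then $h_0=0$, all $h_i$ take values in $\{-1,0,1\}$, and $h_{i+1}-h_i=\pm(\chi_{a_i}+\chi_{a_{i+1}})$. The indicator of an edge ignores one variable. Hence $h_k\in\mathcal J_r$.

The function $f-h_k$ arises from $f$ by moving two values one step towards zero, and $\Delta(f-h_k)=0$. It belongs to $\mathcal J_r$ by induction. So does $f=(f-h_k)+h_k$.
\end{proof}

\begin{lemma}\label{lem:all}
If $\Pi$ has a solution, then there is an $r_0\ge2$ such that $\mathcal J_r$ contains all functions $\{0,1\}^r\to\{0,1\}$ for every $r\ge r_0$.
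\end{lemma}

\begin{proof}
Let $\sigma_1\cdots\sigma_T$ be a solution. Put $U_i=u_{\sigma_1}\cdots u_{\sigma_i}$ and $V_i=v_{\sigma_1}\cdots v_{\sigma_i}$. Choose $r_0$ with $2^{r_0-2}\ge\nu(U_T)=\nu(V_T)$, and let $r\ge r_0$.

For $1\le j\le2^{r-2}$ let $f_j$ take the value $1$ on $j$ points of even weight, the value $-1$ on $j$ other points of even weight, and the value $0$ elsewhere. Then $f_j\in\mathcal J_r$ by Lemma~\ref{lem:zero}, and $\Delta([f_j])=j$. Define the functions
\[
w=[f_1],\qquad p_0=q_0=0,\qquad p_i=[f_{\nu(U_i)}],\qquad q_i=[f_{\nu(V_i)}]\quad(1\le i\le T),
\]
and
\begin{align*}
c_i&=p_i-3^{|u_{\sigma_i}|}p_{i-1}-\nu(u_{\sigma_i})w,\\
d_i&=q_i-3^{|v_{\sigma_i}|}q_{i-1}-\nu(v_{\sigma_i})w,\\
c&=p_T-q_T.
\end{align*}
The functions $c_i,d_i,c$ take values in $Z$. We have
\[
\Delta(c_i)=\nu(U_i)-3^{|u_{\sigma_i}|}\nu(U_{i-1})-\nu(u_{\sigma_i})=0,
\]
and in the same way $\Delta(d_i)=0$. Moreover $\Delta(c)=\nu(U_T)-\nu(V_T)=0$. By Lemma~\ref{lem:zero}, all these functions have gadgets.

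Form the chain with indices $\sigma_1,\dots,\sigma_T$. Use $f_1$ as the argument $z$, and use $f_{\nu(U_i)},f_{\nu(V_i)},c_i,d_i$ as the last four arguments of the $i$-th node. Close the chain with $c$. All side conditions hold at every point of the cube, and the value is $w$. Hence $w\in\mathcal J_r$.

Since $\Delta(w)=1$, Lemma~\ref{lem:zero} applies to $\chi_b-(-1)^{|b|}w$ for every point $b$. It follows that $\chi_b\in\mathcal J_r$. Every function with values in $\{0,1\}$ is a sum of distinct $\chi_b$, and the partial sums stay in $Z$.
\end{proof}

Lemma~\ref{lem:all} does not provide a $\nand$-gate on two separate inputs, because a leaf of a gadget may depend on almost all variables. We therefore process several subformulas at once. The recursion resembles player emulation in multiparty computation \cite{HM00}, where a task for many parties is reduced to tasks that each omit one party.

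\begin{lemma}\label{lem:yes}
If $\Pi$ has a solution, then $\Eval(\B_\Pi)$ is $\NC^1$-hard.
\end{lemma}

\begin{proof}
Put $k=r_0-1$. We apply Lemma~\ref{lem:all} for $r=2k,2k-1,\dots,k+1$, each time to the leaf labels of the previous round. For every $h\colon\{0,1\}^{2k}\to\{0,1\}$ this gives a term $\Gamma_h$ that is valid at every point and computes $h$. Its leaves have labels $h'(y_{i_1},\dots,y_{i_k})$ with $h'\colon\{0,1\}^k\to\{0,1\}$. We fix these finitely many terms. By adding $0$, we may assume that none of them is a single leaf.

By (T4) it suffices to evaluate the complete formula of order $d$, for given values $z_w$. For $f\colon\{0,1\}^k\to\{0,1\}$ and words $w_1,\dots,w_k$ of a common length $j\le d$, we define a valid term $T(f;w_1,\dots,w_k)$ with value $f(g_{w_1},\dots,g_{w_k})$.

If $j=d$, it is the constant $f(z_{w_1},\dots,z_{w_k})$. Otherwise put $w'_{2i-1}=w_i0$ and $w'_{2i}=w_i1$, and let
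\[
h(y_1,\dots,y_{2k})=f\bigl(\nand(y_1,y_2),\dots,\nand(y_{2k-1},y_{2k})\bigr).
\]
In $\Gamma_h$, replace each leaf $h'(y_{i_1},\dots,y_{i_k})$ by $T(h';w'_{i_1},\dots,w'_{i_k})$. Validity and the claimed value follow by induction. If $f$ is the first projection, then $T(f;\varepsilon,\dots,\varepsilon)$ has value $g_\varepsilon$ and height $O(d)$.

It remains to compute this term in $\TC^0$. Its nodes have addresses of length $O(d)$, which is logarithmic in the input length. Along an address, a finite automaton can maintain the current function and the position in the current term $\Gamma_h$. At a leaf, each word $w_i$ is recovered by reading this run backwards. One keeps the current index in $\{1,\dots,k\}$ and outputs one bit per term $\Gamma_h$. These runs have $O(d)$ bits, so they can be quantified and checked in first-order logic with counting and BIT. The ancestor relation is the prefix relation, and (T1) produces the string.
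\end{proof}

Lemmas~\ref{lem:no} and~\ref{lem:yes} yield:

\begin{theorem}\label{thm:pcp}
From an instance $\Pi$ of Post's correspondence problem one can compute a finite algebra $\B_\Pi$ such that $\Eval(\B_\Pi)$ is $\NC^1$-complete if $\Pi$ has a solution, and belongs to $\TC^0$ otherwise.
\end{theorem}

\section{A dichotomy without the semilattice type}

In this section we assume that every element of $\A$ is the value of a term. This can be achieved by passing to the subalgebra of all term values, and the hypotheses below refer to that subalgebra. A \emph{polynomial} is a function defined by a term with variables, which may be repeated.

We recall some tame congruence theory \cite{HM88}. Every covering pair $\alpha\prec\beta$ of congruences, called a \emph{prime quotient}, has one of the types $\mathbf1,\dots,\mathbf5$. Its type equals that of $0\prec\beta/\alpha$ in $\A/\alpha$. Let $\beta$ be a minimal non-zero congruence, and let $U$ be a $(0,\beta)$-minimal set. A \emph{trace} is an intersection of $U$ with a $\beta$-class that has at least two elements. We need the following facts from \cite[Chapters~2, 4 and~5]{HM88}.
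\begin{enumerate}
\item[(F1)] For distinct $\beta$-related elements $a,b$ there is a unary polynomial $p$ with image in $U$ and $p(a)\ne p(b)$.
\item[(F2)] Consider the restrictions to a trace $N$ of the polynomials that preserve $N$. In type $\mathbf1$, each of them depends on at most one variable. In type $\mathbf2$, they are affine maps for a vector space structure on $N$. In types $\mathbf3$ and $\mathbf4$, the trace has two elements and they include both lattice operations.
\end{enumerate}
Type $\mathbf5$ is the semilattice type. It does not occur in congruence modular varieties \cite[Theorem~8.5]{HM88}.

In types $\mathbf1$ and $\mathbf2$ we view a trace $N$ as a subset of a finite abelian group. In type $\mathbf2$ we use the vector space. In type $\mathbf1$ we identify $N$ with the standard basis of $(\mathbb Z/2\mathbb Z)^N$. The following is a standard consequence of (F2), and we include the proof.

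\begin{lemma}\label{lem:additive}
Let $0\prec\beta$ have type $\mathbf1$ or $\mathbf2$. Let $f(x,\bar y)$ be a polynomial that maps a product $B\times B_1\times\dots\times B_r$ of $\beta$-classes into a trace $N$. Then for $a,b\in B$ the difference $f(a,\bar c)-f(b,\bar c)$ does not depend on $\bar c\in B_1\times\dots\times B_r$.
\end{lemma}

\begin{proof}
Fix distinct elements $0,1\in N$. The pair $(0,1)$ generates $\beta$. So any two $\beta$-related elements are joined by a chain in which consecutive elements have the form $\{q(0),q(1)\}$ for unary polynomials $q$.

We must show that $f(a,\bar c)-f(b,\bar c)-f(a,\bar d)+f(b,\bar d)=0$. By telescoping along chains, we may assume that $\{a,b\}=\{q(0),q(1)\}$, and that $\bar c,\bar d$ differ in one coordinate only, with entries $\{q'(0),q'(1)\}$. The binary polynomial $f(q(x),c_1,\dots,q'(y),\dots,c_r)$ maps $N^2$ into $N$. By (F2) it is affine on $N$ or depends on at most one variable there. In both cases the expression vanishes.
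\end{proof}

\begin{theorem}\label{thm:types}
Suppose that $\A$ has no prime quotient of type $\mathbf5$. If all prime quotients have type $\mathbf1$ or $\mathbf2$ and all groups in the monoid $\A[x]$ are solvable, then $\Eval(\A)\in\TC^0$. Otherwise $\Eval(\A)$ is $\NC^1$-complete.
\end{theorem}

\begin{proof}
If $\A[x]$ contains a non-solvable group, hardness follows from Barrington's theorem \cite{Bar89}. We concatenate fixed one-variable terms for the group elements and evaluate the result at every element of $\A$. If some prime quotient has type $\mathbf3$ or $\mathbf4$, then a quotient of $\A$ has polynomials that act as AND and OR on a two-element set. We substitute them into the OR/AND-tree from (T4). This gives a term of logarithmic height, computable in $\TC^0$, whose value determines that of the formula.

For the upper bound we use induction on the size of $\A$. The one-element case is trivial. Let $\beta$ be a minimal non-zero congruence, and let $U$ be a $(0,\beta)$-minimal set. The hypotheses pass to $\A/\beta$. So we can compute in $\TC^0$ the $\beta$-class of the value of every node $v$. Let $r_v$ be a fixed representative of this class. Let $a_v$ be the result of applying the operation at $v$ to the representatives of its children. Then $a_v$ and $r_v$ are $\beta$-related.

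For a node $v$ in the subtree of $u$, let $C_{u,v}\in\A[x]$ be the function defined by the path from $u$ to $v$. Here $v$ is replaced by $x$, and every child $v'$ branching off the path is replaced by $r_{v'}$. This is an iterated product in the solvable monoid $\A[x]$, so it is computable in $\ACC^0$ \cite{BT88,BIS90}.

Let $p$ be a unary polynomial with image in $U$, and let $N$ be the intersection of $U$ with the $\beta$-class of $p(r_u)$. If $N$ is a singleton, it determines $p(\val(u))$. Otherwise $N$ is a trace, and we claim that
\begin{equation}\label{eq:sum}
p(\val(u))=p(r_u)+\sum_v\bigl(p(C_{u,v}(a_v))-p(C_{u,v}(r_v))\bigr),
\end{equation}
where $v$ ranges over the subtree of $u$.

To see this, replace the nodes $v$ by the constants $r_v$ one at a time, children before parents. No $\beta$-class changes in this process. When $v$ is treated, its current value $a_v$ is replaced by $r_v$. By Lemma~\ref{lem:additive}, the resulting change of $p(\val(u))$ does not depend on which elements of their classes are attached to the path from $u$ to $v$. So we may compute it with the representatives. Summing these changes gives \eqref{eq:sum}.

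The sum in \eqref{eq:sum} is taken in a fixed finite abelian group and is computable in $\TC^0$. By (F1), the elements $p(\val(u))$ for the finitely many $p$, together with the $\beta$-class, determine $\val(u)$.
\end{proof}

\section{Applications}

\subsection{Failure of the dichotomy}

We now determine what it would take for the problems $\BF_\delta$ to coincide. The argument iterates a reduction, as in the self-reducibility technique of Allender and Kouck\'y \cite{AK10}. In this subsection threshold circuits may be non-uniform.

\begin{lemma}\label{lem:collapse}
Let $0\le\delta<\eta\le1$ be rational. If $\BF_\eta\le\BF_\delta$, even by a non-uniform reduction, then every language in $\NC^1$ has polynomial-size threshold circuits of depth $(\log n)^{1-\eta}(\log\log n)^{O(1)}$.
\end{lemma}

\begin{proof}
Let $V_x$ be the evaluation problem for formulas with at most $2^x$ leaves. We pad such a formula to length $2^{O(x^{1/\eta})}$ and apply the reduction. After parsing the queries, this gives a circuit for $V_x$ of constant depth $D$ and size $2^{O(x^{1/\eta})}$. Its oracle gates are for $V_y$, where $y=O(x^{\delta/\eta})$.

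Fix $\rho$ with $\delta/\eta<\rho<1$. For all $x$ above some constant we have $y\le\min(x^\rho,x/2)$. We replace the oracle gates recursively. After $O(\log\log x)$ rounds only oracles of constant size remain. The resulting threshold circuit has depth $D^{O(\log\log x)}=(\log x)^{O(1)}$. The logarithm of its size is $O(\sum_i(x/2^i)^{1/\eta})=O(x^{1/\eta})$.

Now take a $\nand$-circuit of polynomial size and depth $h=O(\log n)$, and cut it into layers of depth $x=\lceil h^\eta\rceil$. Every gate is a formula with at most $2^x$ leaves in the gates of earlier layers. We evaluate these formulas with the circuit for $V_x$. The total size is polynomial, and the depth is $O(h^{1-\eta})(\log h)^{O(1)}$.
\end{proof}

Let $\tau\in[0,1]$ be the infimum of all $\gamma\ge0$ such that every language in $\NC^1$ has polynomial-size threshold circuits of depth $O((\log n)^\gamma)$. To our knowledge, $\tau=1$ is consistent with all known results.

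\begin{corollary}\label{cor:dense}
Suppose that $\tau>0$. For every rational $\delta$ with $1-\tau<\delta<1$, the regular tree language $\Eval(\A_\delta)$ is neither in $\TC^0$ nor $\NC^1$-hard. For two such numbers $\delta,\eta$ we have $\Eval(\A_\delta)\le\Eval(\A_\eta)$ if and only if $\delta\le\eta$. These statements also hold for non-uniform circuits and reductions.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} we may replace $\Eval(\A_\delta)$ by $\BF_\delta$. Clearly $\BF_\delta\le\BF_\eta$ for $\delta\le\eta$. By Lemma~\ref{lem:collapse}, if $\BF_\eta$ reduces to some $\BF_\delta$ with $\delta<\eta$, then $\tau\le1-\eta$. This is impossible for $\eta>1-\tau$. Membership in $\TC^0$ is a reduction to $\BF_0$, and $\NC^1$-hardness gives a reduction from $\BF_1$.
\end{proof}

A single algebra suffices under a different assumption. If $\Eval(\A_{1/2})\in\TC^0$, then padding gives constant-depth threshold circuits of size $n^{O(\log n)}$ for $\NC^1$. If $\Eval(\A_{1/2})$ is $\NC^1$-hard, then Lemma~\ref{lem:collapse} gives polynomial-size threshold circuits of depth $(\log\log n)^{O(1)}$ for $\NC^1$. If neither collapse occurs, $\A_{1/2}$ is a counterexample to the dichotomy.

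\subsection{Tree automata and visibly pushdown automata}

Every language $\Eval(\A)$ is visibly pushdown. So Corollary~\ref{cor:dense} answers the dichotomy question of \cite{GG}. Their other question is settled under the weakest possible assumption.

\begin{corollary}
The following are equivalent, both for tree automata and for visibly pushdown automata:
\begin{enumerate}
\item It is decidable whether the language of a given automaton is in $\TC^0$.
\item It is decidable whether the language of a given automaton is $\NC^1$-complete.
\item $\TC^0=\NC^1$.
\end{enumerate}
Moreover, membership in non-uniform $\TC^0$ is undecidable unless this class contains $\NC^1$.
\end{corollary}

\begin{proof}
All these languages are in $\NC^1$. So if (3) holds, the answer in (1) and (2) is always yes. If (3) fails, no language in $\TC^0$ is $\NC^1$-complete. By Theorem~\ref{thm:pcp}, an algorithm for (1) or (2) would then decide Post's correspondence problem. The same argument proves the last statement.
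\end{proof}

\section{Future work}

We do not know whether the problems $\BF_\delta$ with rational $\delta\in[0,1]$ represent all degrees of regular tree languages. It is open even whether these degrees are linearly ordered. Another problem is to refute the dichotomy under the sole assumption $\TC^0\ne\NC^1$, or to show that a stronger assumption is necessary. Finally, the algebras $\A_\delta$ grow with the denominator of $\delta$. It would be interesting to determine the smallest size of an algebra of intermediate complexity.

\end{document}
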